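# Flat sections and curvature of direct images for arbitrary singular metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p:X\to Y$ be a proper Kähler fibration and $(L,h)$ a line bundle with a semipositively curved singular metric. We prove that a section of $p_*(K_{X/Y}\otimes L\otimes\mathcal I(h))$ is flat if and only if it is represented by a parallel *holomorphic* form on all of $X$. Nothing is assumed about the singularities of $h$, the singular fibres, or $\dim Y$. We deduce the equality case of the complex Brunn–Minkowski theorem for all Kähler fibrations. In the same generality, we bound the Nakano curvature of the direct image from below by a Kodaira–Spencer term plus a geodesic curvature term.

## 1. Introduction

Throughout, $p:X\to Y$ is a proper surjective holomorphic map with connected fibres between connected complex manifolds, with $\dim Y=m\ge1$ and $\dim X=N=n+m$. We fix a Kähler form $\omega$ on $X$ and a line bundle $(L,h)$, where locally $h=e^{-\varphi}$ with $\varphi$ plurisubharmonic (psh). Let $\Theta=i\partial\bar\partial\varphi$, with absolutely continuous part $\Theta_{ac}$. Put $X_W=p^{-1}(W)$ and
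$$\mathcal F=p_*(K_{X/Y}\otimes L\otimes\mathcal I(h)).$$

Given coordinates $t$ on $Y$, write $dt=dt_1\wedge\dots\wedge dt_m$ and $d\lambda=i^{m^2}dt\wedge d\bar t$. A section $u$ of $\mathcal F$ is then a holomorphic $L$-valued $N$-form $U=dt\wedge u$ that is locally $L^2$ for $h$. An $L$-valued $(n,0)$-form $\mathbf u$ on $X$ *represents* $u$ if $dt\wedge\mathbf u=U$. The $L^2$ metric is defined for almost every $t$ by
$$\langle u,v\rangle_t=i^{n^2}\int_{X_t}u\wedge\bar v\,e^{-\varphi}.$$

We call $u\in H^0(Y,\mathcal F)$ **flat** if, for every local holomorphic section $v$, the function $\langle v,u\rangle_t$ agrees a.e. with a holomorphic function. Where the metric is smooth this means $\nabla u=0$. It suffices to check flatness off a proper analytic subset. Indeed, $\|u\|_t$ is then constant, so $\langle v,u\rangle_t$ is locally $L^2$ and extends holomorphically.

### Previous results

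For smooth $p$ and $h$, Berndtsson [B1, B2] computed the curvature of $\mathcal F$. Cao, Guenancia and Păun [CGP1] treated submersions over a disc when $h$ has analytic singularities. They proved:

* **(A)** Off a discrete set of fibres and off $\{h=\infty\}$, a flat section has a continuous, fibrewise holomorphic $L^2$ representative $\mathbf u$ with $D'\mathbf u=0$ and $\Theta\wedge\mathbf u=0$.
* **(B)** If $p$ is projective and $\int_{X_t}\Theta_{ac}^n>0$, then off a discrete set the curvature of $\mathcal F$ is bounded below by the fibre integral of the geodesic curvature.

Still for analytic singularities, their curvature formula has been extended to higher-dimensional bases and higher direct images [Z, Wt]. For arbitrary $h$, the sheaf $\mathcal F$ is Griffiths semipositive [PT, HPS, Wg], and Nakano semipositive in the sense of $L^2$ estimates [IMW].

For arbitrary $h$, the strongest result on flatness that I know is that of Li, Sun, Wang and Zhou [LSWZ, Theorem A], which solves a problem from [B3]. There $X$ is the product of a compact Kähler manifold and a strip, $L=K_{X/Y}^{-1}$, and $\varphi$ is independent of $\operatorname{Im}t$. They show that if $-\log\int_{X_t}e^{-\varphi}$ is affine, then the curvature currents on the fibres move by a holomorphic flow. For families of klt Calabi–Yau pairs, flatness implies local triviality over the smooth locus [CGP2].

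### New results

**Theorem 1.** *A section $u\in H^0(Y,\mathcal F)$ is flat if and only if it has a holomorphic representative*
$$\mathbf u\in H^0\big(X,\Omega_X^n\otimes L\otimes\mathcal I(h)\big)\quad\text{with}\quad \partial\mathbf u=\partial\varphi\wedge\mathbf u .\tag{1.1}$$
*Every such $\mathbf u$ satisfies $\Theta\wedge\mathbf u=0$ as a current on $X$. If $u$ is flat, exactly one such $\mathbf u$ satisfies*
$$[\omega^q\wedge p^*\tau\wedge\mathbf u]=0\ \text{ in }R^qp_*(K_X\otimes L\otimes\mathcal I(h))\tag{1.2}$$
*for all $1\le q\le m$ and all local holomorphic $(m-q)$-forms $\tau$ on $Y$.*

Even under the hypotheses of (A) this is stronger than (A). The representative is holomorphic rather than continuous, and it extends across $\{h=\infty\}$ and across the exceptional fibres.

**Corollary 2.** *Let $L=K_{X/Y}^{-1}$. Suppose that $-\log\int_{X_t}e^{-\varphi}$ agrees a.e. with a pluriharmonic function $F$. Then $p$ is a submersion. Moreover, $Y$ is covered by balls $B$ with holomorphic trivializations $X_B\simeq B\times X_0$ whose transition maps are locally constant, and in which $\varphi-F$ is independent of $t$.*

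This removes the product structure, the one-dimensional base and the symmetry in $\operatorname{Im}t$ from [LSWZ, Theorem A]. A version without that symmetry was suggested in [B3, after Theorem 1.2].

For the curvature bound, let $H$ be the Gram matrix of a local holomorphic frame of $\mathcal F$. We say that the *curvature exists at $t_0$* if some Hermitian matrix polynomial $P$ in $(t,\bar t)$ of degree at most $2$ satisfies
$$P(t_0)=H(t_0)>0,\qquad \int_{|t-t_0|<r}|H-P|\,d\lambda=o(r^{2m+2}).$$
We then let $R_{j\bar l}$ be the Chern curvature of $P$ at $t_0$. Its Nakano form is
$$R_{t_0}(u)=\sum\langle R_{j\bar l}u_j,u_l\rangle_{t_0},\qquad u=\sum\partial_{t_j}\otimes u_j\in T_{Y,t_0}\otimes\mathcal F_{t_0}.$$

A *lift* of $u\in T_{Y,t}\otimes\mathcal F_t$ is a section $\xi=\sum\partial_{z_a}\otimes\xi^a$ of $T_X|_{X_t}\otimes K_{X_t}\otimes L$ with $\xi,\bar\partial\xi\in L^2(X_t,h)$ and $dp(\xi)=u$. For $\theta=i\sum\theta_{a\bar b}dz_a\wedge d\bar z_b$, put $\theta(\xi,\xi)=i^{n^2}\sum\theta_{a\bar b}\,\xi^a\wedge\overline{\xi^b}e^{-\varphi}$. Define
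$$\mathcal E_t(\xi)=\|\bar\partial\xi\|^2_{\omega,h}+\int_{X_t}\Theta_{ac}(\xi,\xi),\qquad E_t(u)=\inf_{\xi\text{ lift of }u}\mathcal E_t(\xi).$$

As $\xi$ varies, $\bar\partial\xi$ runs through the $L^2$ representatives of the Kodaira–Spencer class $\mathrm{KS}(u)\in H^1(X_t,\Omega^{n-1}_{X_t}\otimes L\otimes\mathcal I(h|_{X_t}))$. We set $\|\mathrm{KS}(u)\|=\inf\|\bar\partial\xi\|$. The *geodesic curvature* is the Hermitian form on $p^*T_Y$ given by $c(v,v)=\inf\{\Theta_{ac}(V,V):dp(V)=v\}$. For $m=1$ it is the one used in [CGP1].

**Theorem 3.** *For almost every $t\in Y$ the curvature of $\mathcal F$ exists, and for all $u\in T_{Y,t}\otimes\mathcal F_t$,*
$$R_t(u)\ \ge\ E_t(u)\ \ge\ \|\mathrm{KS}(u)\|^2+i^{n^2}\int_{X_t}\sum_{j,l} c_{j\bar l}\,u_j\wedge\bar u_l\,e^{-\varphi}.$$

Compared with (B), this drops analytic singularities, projectivity, bigness and $m=1$, and it adds the Kodaira–Spencer term. For trivial $(L,h)$ and $m=1$, both inequalities are equalities by Griffiths' formula (see [B2]). I do not claim that $R_t=E_t$ for general singular $h$. Section 6 recovers the precise statements of (A) and (B).

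### Method

The proof of Theorem 1 shows that a flat section gives *equality* in Hörmander's estimate on the total space, for a suitable weight on the base. The extremal form is the desired representative. On a single fibre, equality in Hörmander's estimate was used in [B1, §5].

Our use of harmonic forms follows Takegoshi [T] and Matsumura [M]; see also [Wu] and [Wt, §3]. Condition (1.2) is modelled on Deligne's normalization [De]. The Gaussian localization in Section 5 adapts an idea of Deng, Ning, Wang and Zhou [DNWZ].

## 2. A Bochner inequality for singular metrics

In this section $(M,\omega)$ is any Kähler manifold of dimension $N$, and $(L,h)$ has psh weights. Forms are $L$-valued, and $L^2$ refers to $h$ unless we say "unweighted". Since $\varphi$ is locally bounded above, $\bar\partial$ acts on $L^2_{loc}$ in the sense of distributions. We write $\langle\cdot,\cdot\rangle$ for the pointwise inner product, $(\cdot,\cdot)$ for the global one, and $\{f,\gamma\}=f\wedge\bar\gamma e^{-\varphi}$.

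A *test form* is a compactly supported $f$ with $f,\bar\partial f\in L^2$. In a trivializing chart, $e^\varphi\sigma$ is a test form whenever $\sigma$ is smooth with compact support. This holds because the locally bounded psh function $e^{\varphi/2}$ lies in $W^{1,2}_{loc}$. Hence test forms are dense, and $\bar\partial$ is closed and densely defined on $L^2$.

Let $\gamma\in L^2_{loc}$ have type $(N-q,0)$ with $q\ge1$, and let $g\in L^2_{loc}$ have type $(N-q+1,0)$. We write $D'\gamma=g$ if
$$\int\{\bar\partial f,\gamma\}=(-1)^{N+q}\int\{f,g\}\quad\text{for all test forms $f$ of type }(N,q-1).\tag{2.1}$$
This condition is local and independent of $\omega$. If $\gamma$ has compact support, $f$ need not. For $C^1$ functions $\chi$ we have $D'(\chi\gamma)=\partial\chi\wedge\gamma+\chi D'\gamma$. Replacing $h$ by $he^{-\psi}$, with $\psi$ smooth, replaces $D'$ by $D'-\partial\psi\wedge\cdot$.

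Put $\hat\gamma=(-i)^q\omega^q\wedge\gamma/q!$. This is a pointwise isometry onto the $(N,q)$-forms, and $\langle f,\hat\gamma\rangle dV=i^{q+(N-q)^2}\{f,\gamma\}$. For a $(1,0)$-form $\vartheta$ it follows that
$$\langle\bar\vartheta\wedge\hat\beta,\hat\gamma\rangle=-\langle\beta,\vartheta\wedge\gamma\rangle.\tag{2.2}$$
Likewise, (2.1) reads $(\bar\partial f,\hat\gamma)=(f,\hat g)$. If $\omega$ is complete, test forms are dense in $\operatorname{Dom}\bar\partial$ for the graph norm. In that case $\hat\gamma\in\operatorname{Dom}\bar\partial^*$ if and only if $\gamma,D'\gamma\in L^2$, and then $\bar\partial^*\hat\gamma=\widehat{D'\gamma}$.

**Lemma 2.1.** *If $\gamma\in L^2_{loc}$ is holomorphic, then $D'\gamma=0$ if and only if $\partial\gamma=\partial\varphi\wedge\gamma$.*

*Proof.* For "only if", take $f=e^\varphi\sigma$ in (2.1).

For the converse, work in a chart with unweighted pointwise norms. For $k\ge0$ put
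$$e_k=\min(e^{-\varphi},e^k)\in W^{1,2}_{loc},\qquad \dot e_k=\partial e_k/\partial k=e^k1_{\{\varphi\le-k\}}.$$
The hypothesis gives $\partial(e_k\gamma)=\dot e_k\,\partial\gamma$. So for compactly supported $f$ with $f,\bar\partial f$ in unweighted $L^2$,
$$\int e_k\,\bar\partial f\wedge\bar\gamma=\pm\int\dot e_k\,f\wedge\overline{\partial\gamma}.\tag{2.3}$$
Let $\chi$ be a cutoff function and $I(k)=\int\chi^2|\partial\gamma|^2e_k$. Take $f=\chi^2\omega^{q-1}\wedge\partial\gamma$ in (2.3). Since $\gamma\in L^2_{loc}$, Cauchy–Schwarz gives $I'\le C\sqrt I$. Thus $I(k)=O(k^2)$.

Now let $f$ be a test form, and choose $\chi=1$ on its support. The function $J(k)=\int|f|^2e_k$ is increasing and bounded. The right side of (2.3) has modulus at most $C\sqrt{I'J'}$. Its average over $k\in[K,2K]$ is therefore at most
$$CK^{-1}I(2K)^{1/2}\big(J(2K)-J(K)\big)^{1/2},$$
which tends to $0$. The left side of (2.3) tends to $\int\{\bar\partial f,\gamma\}$, so this integral vanishes. ∎

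For $\theta=i\sum\theta_{a\bar b}dz_a\wedge d\bar z_b$, put $\theta[\gamma]=\sum\theta_{a\bar b}\langle dz_a\wedge\gamma,dz_b\wedge\gamma\rangle$.

**Proposition 2.2.** *Suppose that $\omega$ is complete, $q\geq1$, and $\hat\gamma\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. Then $\bar\partial\gamma\in L^2$ and*
$$\|\bar\partial\gamma\|^2+\int\Theta_{ac}[\gamma]\,dV\le\|\bar\partial\hat\gamma\|^2+\|\bar\partial^*\hat\gamma\|^2.\tag{2.4}$$

*Proof.* For smooth $h$ and compactly supported $\gamma$, (2.4) holds with equality. This is the Bochner formula of [DPS]; see also [Wu, Proposition 1].

*Step 1: $\gamma$ has compact support in a small coordinate ball $\Omega$.* Convolution gives smooth psh functions $\varphi_\nu\downarrow\varphi$ near $\overline\Omega$, with $i\partial\bar\partial\varphi_\nu\to\Theta_{ac}$ a.e. On the unweighted space $\bigoplus_kL^2_{N,k}(\Omega,\omega)$, consider the operators
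$$T=e^{-\varphi/2}\bar\partial e^{\varphi/2},\qquad T_\nu=e^{-\varphi_\nu/2}\bar\partial e^{\varphi_\nu/2}$$
with maximal domains. They are closed, densely defined, and have square zero. Hence $D=T+T^*$ is self-adjoint, being off-diagonal for the splitting $\ker T\oplus(\ker T)^\perp$. The same holds for $D_\nu=T_\nu+T_\nu^*$.

Put $a=e^{-\varphi/2}\hat\gamma\in\operatorname{Dom}D$ and $a_\nu=(D_\nu+i)^{-1}(D+i)a$. Then
$$\|a_\nu\|^2+\|T_\nu a_\nu\|^2+\|T_\nu^*a_\nu\|^2=\|a\|^2+\|Ta\|^2+\|T^*a\|^2.\tag{2.5}$$
After passing to a subsequence, $(a_\nu,T_\nu a_\nu,T_\nu^*a_\nu)$ converges weakly to some $(b,b',b'')$.

Since $e^{\varphi_\nu/2}\to e^{\varphi/2}$ boundedly, passing to the limit in distributions gives $Tb=b'$. Next let $r_\nu=e^{(\varphi-\varphi_\nu)/2}$, which is at most $1$ and tends to $1$ a.e. For $f\in\operatorname{Dom}T$ we have $T_\nu(r_\nu f)=r_\nu Tf$. Thus $(r_\nu Tf,a_\nu)=(r_\nu f,T_\nu^*a_\nu)$, and in the limit $T^*b=b''$.

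It follows that $(D+i)b=(D+i)a$, so $b=a$. By (2.5), the triples converge *strongly*.

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\gamma$. Let $\hat\gamma_\nu$ be the $(N,q)$-component of $\chi e^{\varphi_\nu/2}a_\nu$, and apply the smooth formula to $\gamma_\nu$ with weight $\varphi_\nu$. Its right side tends to the right side of (2.4). So $e^{-\varphi_\nu/2}\bar\partial\gamma_\nu$ is bounded, and its weak limit is $e^{-\varphi/2}\bar\partial\gamma$. Along a subsequence, $e^{-\varphi_\nu/2}\gamma_\nu\to e^{-\varphi/2}\gamma$ a.e. Weak lower semicontinuity and Fatou's lemma give (2.4).

*Step 2: the general case.* Suppose first that $\gamma$ has compact support. Choose finitely many real smooth $\chi_k$, supported in small balls, with $\sum\chi_k^2=1$ near $\operatorname{supp}\gamma$. Apply Step 1 to each $\chi_k\gamma$, expand, and sum. The terms linear in $\chi_k\,d\chi_k$ sum to zero. The terms quadratic in $d\chi_k$ equal $\sum\int|\bar\partial\chi_k|^2|\gamma|^2dV$ on both sides, so they cancel. This proves (2.4) for compact support.

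Finally, by completeness there are exhausting cutoff functions whose gradients tend to zero uniformly. These give the general case. ∎

## 3. Compactness

A *ball* in $Y$ means a Euclidean ball that is relatively compact in a coordinate chart. We use the canonical Fréchet topology on sections of coherent sheaves [GR]. For it, sheaf morphisms are continuous, and the sections of a coherent subsheaf form a closed subspace. Recall also that a continuous linear surjection of Fréchet spaces is open. Convergent sequences therefore lift to convergent sequences, and null sequences to null sequences.

Let $B$ be a ball, $G$ a holomorphic vector bundle on $X$, and $\mathcal S=G\otimes L\otimes\mathcal I(h)$. Let $C^q$ be the Fréchet space of $G\otimes L$-valued $(0,q)$-forms $f$ on $X_B$ with $f,\bar\partial f\in L^2_{loc}$. Let $Z^q\subset C^q$ be the closed forms. We call the elements of $\bar\partial C^{q-1}$ *exact*.

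The sheaf $\mathcal S$ is coherent by Nadel's theorem, and Hörmander's estimates show that these forms give a fine resolution of it [D]. Grauert's coherence theorem and Cartan's Theorem B then give
$$Z^q/\bar\partial C^{q-1}=H^q(X_B,\mathcal S)=\Gamma(B,R^qp_*\mathcal S).$$

**Lemma 3.1.** *The map $Z^q\to\Gamma(B,R^qp_*\mathcal S)$ is continuous. In particular, the exact forms form a closed subspace, and for $q=0$ the map is a homeomorphism.*

*Proof.* By Theorems A and B, there are $z_1,\dots,z_k\in Z^q$ whose classes generate the target over $\mathcal O(B)$. The map $\mathcal O(B)^k\oplus C^{q-1}\to Z^q$ given by $(a,f)\mapsto\sum a_iz_i+\bar\partial f$ is continuous and onto, hence open. Its composite with the class map is continuous, so the class map is continuous. ∎

The same proof shows that $\bar\partial$ has closed range in $L^2$ on a compact manifold.

**Lemma 3.2.** *Fix any Kähler form $\omega$ on $X_B$, and let $q\ge1$. Let $\gamma_\nu\in L^2_{loc}(X_B)$ be $(N-q,0)$-forms with $\hat\gamma_\nu$ exact. Suppose that, in $L^2_{loc}$,*
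$$\bar\partial\gamma_\nu\to0,\qquad D'\gamma_\nu\to0,\qquad dt_j\wedge\gamma_\nu\ \text{ converges for each }j.$$
*Then a subsequence of $\gamma_\nu$ converges in $L^2_{loc}$.*

*Proof.* By Lemma 3.1 we can write $\gamma_\nu=\sigma_\nu+\varepsilon_\nu$, with $\sigma_\nu$ holomorphic and $\varepsilon_\nu\to0$ in $L^2_{loc}$. Put $\mathcal G^k=p_*(\Omega_X^k\otimes L\otimes\mathcal I(h))$. Consider the morphism of coherent sheaves on $B$
$$\Phi:\mathcal G^{N-q}\to(\mathcal G^{N-q+1})^{\oplus m}\oplus R^qp_*(K_X\otimes L\otimes\mathcal I(h)),\qquad\sigma\mapsto\big((dt_j\wedge\sigma)_j,[\hat\sigma]\big).$$
Since $[\hat\sigma_\nu]=-[\hat\varepsilon_\nu]\to0$, the sequence $\Phi(\sigma_\nu)$ converges. On sections over $B$, the range of $\Phi$ is the closed subspace $\Gamma(B,\operatorname{Im}\Phi)$. Hence there are $\kappa_\nu\in\Gamma(B,\ker\Phi)$ such that $\gamma_\nu-\kappa_\nu$ converges in $L^2_{loc}$. It remains to treat $\kappa_\nu$.

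Off a proper analytic subset $A\subset B$, the following hold: $p$ is smooth, $p_*(\Omega_X^{N-q}\otimes L)$ is locally free and commutes with base change, and $\ker\Phi$ is a subbundle of it. Near $t_0\notin A$, choose a frame $k_i$ of $\ker\Phi$ and forms $f_i\in L^2_{loc}$ with $\bar\partial f_i=\hat k_i$. Write $\kappa_\nu=\sum a_\nu^ik_i$ with $a_\nu^i$ holomorphic. For a small fixed $r$, put
$$\delta=(r^2-|t-t_0|^2)_+,\qquad\chi=\delta^{2m+2},\qquad S_\nu=\sup\delta^{2m+1}|a_\nu|<\infty.$$
By (2.1),
$$\Big|\int\chi\langle\kappa_\nu,\gamma_\nu\rangle dV\Big|=\Big|\Big(\sum a_\nu^if_i,\ \widehat{D'(\chi\gamma_\nu)}\Big)\Big|\le CS_\nu .$$
Here we used that $\chi+|d\chi|\le C\delta^{2m+1}$, and that $D'\gamma_\nu$ and $dt_j\wedge\gamma_\nu$ are bounded in $L^2_{loc}$. Also $|\int\chi\langle\kappa_\nu,\gamma_\nu-\kappa_\nu\rangle dV|\le CS_\nu$.

The $k_i$ are linearly independent on each fibre, and $h$ dominates a smooth metric. Therefore
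$$\int\delta^{2m+2}|a_\nu|^2d\lambda\le C\int\chi|\kappa_\nu|^2dV\le CS_\nu.$$
The mean value inequality on a ball about $t$ of radius comparable to $\delta(t)$ gives $\delta(t)^{4m+2}|a_\nu(t)|^2\le CS_\nu$. Thus $S_\nu^2\le CS_\nu$, and $S_\nu$ is bounded.

So the holomorphic forms $\kappa_\nu$ are locally uniformly bounded off the nowhere dense analytic set $p^{-1}(A)$. By the maximum principle on small discs whose boundaries miss this set, they are locally uniformly bounded on $X_B$. By Montel's theorem, a subsequence converges locally uniformly.

Finally, $H^0(X_B,\Omega_X^{N-q}\otimes L\otimes\mathcal I(h))$ is a Fréchet space both for locally uniform convergence and for the finer $L^2_{loc}$ topology. The two topologies therefore agree. ∎

## 4. Flat sections

For $q\ge1$ and $W\subset Y$ open, let $\mathcal P^q(W)$ be the space of holomorphic $(N-q)$-forms $\gamma\in L^2_{loc}(X_W)$ such that
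$$D'\gamma=0,\qquad[\omega^q\wedge\gamma]=0\ \text{ in }\Gamma\big(W,R^qp_*(K_X\otimes L\otimes\mathcal I(h))\big).$$
Since $\gamma$ is holomorphic, the second condition is unchanged if we add $i\partial\bar\partial$ of a smooth function to $\omega$.

**Proposition 4.1.** *Let $W$ be a coordinate open set and $0\le q<m$. Let $\beta_1,\dots,\beta_m$ be $(N-q)$-forms on $X_W$. Assume one of the following.*

* (a) *$q=0$ and $\beta_j=dt\wedge u_j$, where each $u_j$ is a flat section of $\mathcal F$.*
* (b) *$q\ge1$, each $\beta_j$ lies in $\mathcal P^q(W)$, and $dt_l\wedge\beta_j+dt_j\wedge\beta_l=0$ for all $j,l$.*

*Then there is a unique $\gamma\in\mathcal P^{q+1}(W)$ with $dt_j\wedge\gamma=\beta_j$ for all $j$.*

*Proof.* *Uniqueness.* Suppose that $\gamma\in\mathcal P^{q+1}(W)$ and all $dt_j\wedge\gamma$ vanish. Over a ball $B$, write $\hat\gamma=\bar\partial f$. For real $\chi\in C_c^\infty(B)$ we have $D'(\chi\gamma)=0$. Hence $\int\chi|\gamma|^2dV=(\bar\partial f,\widehat{\chi\gamma})=0$, and $\gamma=0$.

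*Existence.* By uniqueness, it suffices to work over a ball $B=\{|t-t_0|<r\}\Subset W$. Put
$$\delta=r^2-|t-t_0|^2,\qquad\rho=e^{-\psi}=\delta^{2m+4}.$$
Give $X_B$ the complete Kähler form $\tilde\omega=\omega+i\partial\bar\partial\psi$, and give $L$ the metric $he^{-\psi}$. For the rest of the proof, norms, hats and adjoints refer to these metrics. Write $\tilde D'=D'-\partial\psi\wedge\cdot$. Subscripts on the functions $\psi,\rho,\sigma$ denote derivatives in $t$ and $\bar t$.

We have $\tilde\omega\ge\omega$ and $dV_{\tilde\omega}\le C\delta^{-2m}dV_\omega$. Consequently $\delta^{-2}\beta_j\in L^2$. For a function $\sigma$ on $B$, put
$$g_\sigma=\rho^{-1}\sum_j\sigma_j\beta_j .$$

*Step 1: $\hat g_\sigma\perp\ker\bar\partial$ for $\sigma=\rho$ and for $\sigma=\rho_{\bar l}$.*

In both cases $|\sigma|\le C\rho\delta^{-1}$ and $|d\sigma|\le C\rho\delta^{-2}$. Multiply $\sigma$ by $\chi(\delta/\epsilon)$, where $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. As $\epsilon\to0$, the resulting forms converge to $g_\sigma$ in $L^2$ by dominated convergence. So we may assume $\sigma\in C_c^\infty(B)$.

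In case (a), an element of $\ker\bar\partial$ is a holomorphic form $dt\wedge v$. By flatness,
$$(dt\wedge v,g_\sigma)=\sum_j\int_B\frac{\partial\bar\sigma}{\partial\bar t_j}\,\langle v,u_j\rangle_t\,d\lambda=0.$$

In case (b), $\tilde D'g_\sigma=\rho^{-1}\sum\sigma_{jl}\,dt_l\wedge\beta_j=0$. So $\hat g_\sigma$ is orthogonal to $\overline{\operatorname{Im}\bar\partial}$. It remains to consider $\hat w\in\ker\bar\partial\cap\ker\bar\partial^*$. Proposition 2.2 gives $(i\partial\bar\partial\psi)[w]=0$, so all $dt_l\wedge w$ vanish. As $\tilde D'w=0$, we get $D'(\overline{\sigma_j}\,w)=0$. Each $\hat\beta_j$ is exact, so (2.1) yields
$$(\hat g_\sigma,\hat w)=\mathrm{const}\cdot\sum_j\int\{\hat\beta_j,\overline{\sigma_j}\,w\}=0,$$
where the bracket is that of $h$.

*Step 2: equality in Hörmander's estimate.*

For $m$-tuples of forms, define
$$(b,b')_\psi=\int\sum\psi_{j\bar l}\langle b_j,b_l'\rangle\,dV.$$
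Let $g=g_\rho=-\sum\psi_j\beta_j$. Since $\hat\beta_l\in\ker\bar\partial$, Step 1 gives $\sum_l(g_{\rho_{\bar l}},\beta_l)=0$. As $\rho_{j\bar l}/\rho=\psi_j\psi_{\bar l}-\psi_{j\bar l}$, this says
$$\|\beta\|_\psi^2=\|g\|^2.\tag{4.1}$$

By Step 1 again, $\hat g\in\overline{\operatorname{Im}\bar\partial^*}$. Choose $\hat\gamma_\nu\in\operatorname{Dom}\bar\partial^*\cap(\ker\bar\partial^*)^\perp$ with $\tilde D'\gamma_\nu\to g$ in $L^2$. Then $\hat\gamma_\nu\in\overline{\operatorname{Im}\bar\partial}$, so $\hat\gamma_\nu$ is exact by Lemma 3.1. Put $b_\nu=(dt_j\wedge\gamma_\nu)_j$. Proposition 2.2 gives
$$\|\bar\partial\gamma_\nu\|^2+\|b_\nu\|^2_\psi\le\|\tilde D'\gamma_\nu\|^2.\tag{4.2}$$
Moreover, $\bar\partial\hat g=-\sum\psi_{j\bar l}\,d\bar t_l\wedge\hat\beta_j$ lies in $L^2$. By (2.2),
$$(\beta,b_\nu)_\psi=(\bar\partial\hat g,\hat\gamma_\nu)=(g,\tilde D'\gamma_\nu).\tag{4.3}$$
Combining (4.1)–(4.3), we obtain
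$$\|\bar\partial\gamma_\nu\|^2+\|b_\nu-\beta\|_\psi^2\le\|\tilde D'\gamma_\nu-g\|^2\longrightarrow0.$$

*Step 3: the limit.*

In $L^2_{loc}$ we now have $\bar\partial\gamma_\nu\to0$ and $dt_j\wedge\gamma_\nu\to\beta_j$. Also
$$D'\gamma_\nu=\tilde D'\gamma_\nu+\sum\psi_j\,dt_j\wedge\gamma_\nu\longrightarrow g+\sum\psi_j\beta_j=0.$$
By Lemma 3.2, a subsequence converges in $L^2_{loc}$ to some $\gamma$. This form is holomorphic, with $D'\gamma=0$ and $dt_j\wedge\gamma=\beta_j$. By Lemma 3.1, $\hat\gamma$ is exact. Thus $\gamma\in\mathcal P^{q+1}(B)$. ∎

### Proof of Theorem 1

Let $u$ be flat and let $W$ be a chart. By descending induction on $k$, we define a linear map $\Gamma$ on constant-coefficient $(k,0)$-forms $\tau$ on $W$ such that
$$\Gamma(dt)=U,\qquad\Gamma(\tau)\in\mathcal P^{m-k}(W)\ \text{ for }k<m,\qquad dt_j\wedge\Gamma(\tau)=\Gamma(dt_j\wedge\tau).$$
Given $\tau$ of degree $k<m$, put $\beta_j=\Gamma(dt_j\wedge\tau)$. These forms satisfy (a) if $k=m-1$, and (b) otherwise. Let $\Gamma(\tau)$ be the form given by Proposition 4.1. It is linear in $\tau$ by uniqueness.

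Set $\mathbf u=\Gamma(1)$, so that $\tau\wedge\mathbf u=\Gamma(\tau)$ for all $\tau$. Then $\mathbf u$ represents $u$. It satisfies (1.1) by Lemma 2.1, and (1.2) by $\mathcal O_Y$-linearity.

If $\mathbf u'$ is another representative satisfying (1.1) and (1.2), then $\tau\mapsto\tau\wedge\mathbf u'$ has the three defining properties of $\Gamma$. Hence $\mathbf u'=\mathbf u$. The conditions do not depend on coordinates, so the local forms glue over $Y$.

Conversely, suppose that $\mathbf u$ represents $u$ and satisfies (1.1). Put $\gamma_j=(\iota_{\partial_{t_j}}dt)\wedge\mathbf u$. Then $dt_l\wedge\gamma_j=\delta_{jl}U$, and $D'\gamma_j=0$ by Lemma 2.1. In (2.1) take $f=\chi\,dt\wedge v$, with $v$ a local holomorphic section of $\mathcal F$ and $\chi$ a test function on the base. This gives
$$\int\frac{\partial\chi}{\partial\bar t_j}\langle v,u\rangle_t\,d\lambda=0,$$
so $u$ is flat. Finally, applying $\bar\partial$ to (1.1) gives $\Theta\wedge\mathbf u=0$. ∎

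### Proof of Corollary 2

Replace $\varphi$ by $\varphi-F$. The section $u=1$ of $K_{X/Y}\otimes L=\mathcal O_X$ then has $\|u\|_t=1$ a.e. By Fubini, $\mathcal I(h)=\mathcal O_X$. Hence $\mathcal F=\mathcal O_Y\,u$, and $u$ is flat. Take $\mathbf u$ satisfying (1.1) and (1.2), and define $\gamma_j$ as above.

Since $U$ has no zeros, the equation $\iota_{V_j}U=\gamma_j$ defines a holomorphic vector field $V_j$. It satisfies $dt_l(V_j)=\delta_{jl}$. So $p$ is a submersion, and the $V_j$ span a complement to $T_{X/Y}$ that does not depend on the coordinates.

Let $\mu=i^{N^2}\{U,U\}$. Taking $f=\chi U$ in (2.1) gives
$$\int\bar V_j(\chi)\,d\mu=0\quad\text{for all }\chi\in C_c^\infty(X_B).\tag{4.4}$$

We have $\omega\wedge\gamma_j=-(\iota_{V_j}\omega)\wedge U$. So (1.2) with $q=1$ gives smooth functions $f_j$ on $X_B$ with $\iota_{V_j}\omega=\bar\partial f_j$. The field $Z=[V_j,V_l]$ is vertical. By Cartan's formula, $\iota_Z\omega=\bar\partial f$ with $f=V_jf_l-V_lf_j$. Also, (4.4) implies the same identity with $Z$ in place of $V_j$. For $\chi\in C_c^\infty(B)$ we get
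$$i\int\chi|Z|^2d\mu=\int\bar Z(\chi f)\,d\mu=0.$$

Thus the $V_j$ commute. As $p$ is proper, their flows give local holomorphic trivializations in which $V_j=\partial_{t_j}$. The transition maps preserve the horizontal distribution, so they are locally constant. By (4.4) and its conjugate, $e^{-\varphi}$ is independent of $t$ in these trivializations. ∎

In the situation of [LSWZ], take $\omega$ invariant under imaginary translations. By uniqueness $V_1$ is invariant as well. Being holomorphic, it is independent of $t$, as in their theorem.

## 5. Proof of Theorem 3

The second inequality follows from the definitions. For the first, we work over the dense Zariski open set $Y^0$ where $p$ is smooth, $p_*(K_{X/Y}\otimes L)$ is locally free and commutes with base change, and $\mathcal F$ is a subbundle of it. There $H$ is locally integrable. Since $h$ dominates a smooth metric, $H$ is also locally bounded below by a positive constant. We fix a semipositive Borel representative of $\Theta_{ac}$.

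We use four known facts.

1. For a.e. $t$, we have $\varphi|_{X_t}\not\equiv-\infty$ and $\mathcal F_t=H^0(X_t,K_{X_t}\otimes L\otimes\mathcal I(h|_{X_t}))$. This follows from Fubini and the Kähler Ohsawa–Takegoshi theorem [C]. We call such $t$ *good*.
2. The squared norm of a local holomorphic section of $\mathcal F^*$ agrees a.e. with a psh function ([PT, HPS], and [Wg] in the Kähler case). The same then holds for $-\log\det H$ [R, HPS].
3. A function whose Laplacian is a locally finite measure has a second-order Taylor expansion in $L^1$ mean at almost every point [ABC].
4. If a family of psh functions $v$ is bounded in $L^1_{loc}$, then on each compact set $e^{\epsilon|v|}$ is bounded in $L^1$ for some $\epsilon>0$. This is uniform Skoda integrability [GZ].

**Lemma 5.1.** *The curvature exists almost everywhere.*

*Proof.* Let $v$ be psh, with Taylor polynomial $P$ at $0$ as in fact 3. As $r\to0$, the functions $v_r(t)=r^{-2}(v-P)(rt)$ tend to $0$ in $L^1(|t|<2)$. Also $v_r+C|t|^2$ is psh for a fixed $C$. By fact 4, both $v_r$ and $r^{-2}(e^{-r^2v_r}-1)$ tend to $0$ in $L^s(|t|<1)$ for every $s<\infty$.

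So at almost every point, $v$ and $e^{-v}$ have second-order expansions in every $L^s$ mean. By Hölder's inequality, functions with this property form an algebra. By fact 2 and polarization, the entries of $H^{-1}$ are linear combinations of psh functions, and $\det H=e^{-v}$ with $v$ psh. Hence $H=\det H\cdot\operatorname{adj}(H^{-1})$ has an expansion a.e. At Lebesgue points its constant term is the value of $H$. ∎

Fix coordinates on the base. For good $t$, let $\Pi_t$ be the orthogonal projection of $L^2(X_t,K_{X_t}\otimes L)^m$ onto $\mathcal F_t^m=T_{Y,t}\otimes\mathcal F_t$.

**Lemma 5.2.** *Let $t$ be good, and let $Q$ be a Hermitian form on $\mathcal F_t^m$ with $Q(u)<E_t(u)$ for all $u\neq0$. Then there is $\Lambda\in\mathbb N$ such that*
$$Q(\Pi_tw)\le\mathcal E_t(\xi)+\Lambda\|\bar\partial w\|^2,\qquad w=dp(\xi),\tag{5.1}$$
*for all sections $\xi$ of $T_X|_{X_t}\otimes K_{X_t}\otimes L$ with $\xi,\bar\partial\xi\in L^2$.*

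*Proof.* Otherwise there are $\xi_\nu$ with $\mathcal E_t(\xi_\nu)+\nu\|\bar\partial w_\nu\|^2<Q(\Pi_tw_\nu)$. After rescaling and passing to a subsequence, $\Pi_tw_\nu\to u$ with $\|u\|=1$. Since $\bar\partial$ has closed range on $X_t$, it follows that $w_\nu\to u$. For the same reason, $\xi_\nu=\xi_\nu'+\zeta_\nu$, where $\xi_\nu'$ is bounded and $\zeta_\nu$ lies in the finite-dimensional space $\mathcal H$ of holomorphic $L^2$ sections.

Let $\theta=\Theta_{ac}/(1+|\Theta_{ac}|)$. The seminorm $\big(\|dp(\xi)\|^2+\int\theta(\xi,\xi)\big)^{1/2}$ is continuous on $L^2$. It is bounded on the $\xi_\nu$, hence on the $\zeta_\nu$. Subtracting from $\xi_\nu$ an element of $\mathcal H$ of seminorm zero changes neither $w_\nu$ nor $\mathcal E_t(\xi_\nu)$. We may therefore assume that $\xi_\nu$ is bounded.

A weak limit $\xi$ is then a lift of $u$. By lower semicontinuity, $\mathcal E_t(\xi)\le Q(u)<E_t(u)$, a contradiction. ∎

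Fix a local frame of $\mathcal F$. Let $Q$ be a constant Hermitian matrix with entries in $\mathbb Q(i)$, viewed as a form on each $\mathcal F_t^m$, and let $\Lambda\in\mathbb N$. Let $S=S_{Q,\Lambda}$ be a measurable hull of the set of good $t$ at which (5.1) holds for all $\xi$. A measurable function that is nonnegative a.e. on that set is then nonnegative a.e. on $S$.

**Claim.** *If $t_0$ is a density point of $S$ at which the curvature exists, then $R_{t_0}\ge Q$.*

The claim implies the theorem. There are only countably many pairs $(Q,\Lambda)$. So, by Lemmas 5.1 and 5.2, almost every $t$ has the property that $R_t\ge Q$ for every rational $Q<E_t$. Now $E_t$ is a semipositive Hermitian form on a subspace of $\mathcal F_t^m$, and equals $+\infty$ off that subspace. It is therefore the supremum of these $Q$.

*Proof of the claim.* Translate so that $t_0=0$. On a small ball $B$ about $0$, choose a normal holomorphic frame, so that constant sections satisfy
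$$\langle u_j,u_l\rangle_t=\langle u_j,u_l\rangle_0-\sum_{b,c}\langle R_{b\bar c}u_j,u_l\rangle_0\,t_b\bar t_c+o(|t|^2)\tag{5.2}$$
in $L^1$ mean, with $H(0)=I$. In this frame $Q$ depends continuously on $t$. Let $u=(u_j)$ be a tuple of constant sections.

For large $a$, let $e^{-\psi}d\lambda$ be the probability measure on $\mathbb C^m$ proportional to $e^{-a|t|^2}d\lambda$. Write $\mathbb Ef=\int_Bfe^{-\psi}d\lambda$. On $X_B$ use the metrics $he^{-\psi}$ and $\tilde\omega=\omega+p^*\omega_B$, where $\omega_B\ge\Lambda\,i\sum dt_j\wedge d\bar t_j$ is a complete Kähler form on $B$.

*Step 1: an a priori estimate.* Let $\hat\gamma\in\operatorname{Dom}\bar\partial^*$ be a closed $(N,1)$-form. Through the isometry $\Omega_X^{N-1}=T_X\otimes K_X$, the form $\gamma$ gives sections $\xi_t$ of $T_X|_{X_t}\otimes K_{X_t}\otimes L$. The components of $w_t=dp(\xi_t)$ are determined by $dt_j\wedge\gamma=dt\wedge w_j$.

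Restricting a $(0,1)$-form to a fibre does not increase its norm, and $|V|^2_{\tilde\omega}\ge|V|_\omega^2+\Lambda|dp(V)|^2$. So Proposition 2.2 and Fubini give
$$\mathbb E\big(\mathcal E_t(\xi_t)+\Lambda\|\bar\partial w_t\|^2+a\|w_t\|^2\big)\le\|\bar\partial^*\hat\gamma\|^2.$$
Define a self-adjoint endomorphism $A_t$ of $\mathcal F_t^m$ by $\langle A_tv,v\rangle_t=1_S(t)Q(v)$. It is uniformly bounded, because $H$ is bounded below. With $v_t=\Pi_tw_t$, which is measurable in $t$, (5.1) yields
$$\mathbb E\langle(a+A)v,v\rangle_t\le\|\bar\partial^*\hat\gamma\|^2.\tag{5.3}$$

*Step 2: duality.* Put $s=\sum\bar t_ju_j$. Let $g$ be the component of $dt\wedge s$ orthogonal to the holomorphic $L^2$ forms. By (2.2),
$$(g,\bar\partial^*\hat\gamma)=(\bar\partial g,\hat\gamma)=-\mathbb E\langle u,v\rangle_t.$$
The form $g$ is a limit of forms $\bar\partial^*\hat\gamma$ with $\hat\gamma$ closed. So Cauchy–Schwarz and (5.3) give
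$$\|g\|^2\le\mathbb E\langle(a+A)^{-1}u,u\rangle_t=a^{-1}\mathbb E\|u\|_t^2-a^{-2}Q(u(0))+o(a^{-2}).\tag{5.4}$$
The last step uses that $0$ is a density point of $S$.

*Step 3: expansion of $\|g\|^2$.* Up to exponentially small errors,
$$\mathbb E\,t_b\bar t_c=a^{-1}\delta_{bc},\qquad\mathbb E\,\bar t_jt_lt_b\bar t_c=a^{-2}(\delta_{jl}\delta_{bc}+\delta_{jb}\delta_{lc}).$$
The remainder $\varepsilon$ in (5.2) satisfies $\mathbb E(|t|^k|\varepsilon|)=o(a^{-1-k/2})$, by summing over dyadic annuli. Hence
$$\mathbb E\|s\|_t^2=a^{-1}\mathbb E\|u\|_t^2-a^{-2}R_0(u)+o(a^{-2}).\tag{5.5}$$

It remains to estimate the holomorphic component of $s$. Let $f$ be a holomorphic section with $\mathbb E\|f\|_t^2\le1$, and let $B'$ be the concentric ball of half the radius. By Cauchy–Schwarz, the contribution of $B\setminus B'$ to $\mathbb E\langle s,f\rangle_t$ is exponentially small.

On $B'$ we have the Euclidean bound $|f(t)|\le Ce^{a|t|^2/2}$. To see this, apply the mean value inequality to $f(z)e^{-a(z-t)\cdot\bar t}$ on $|z-t|<a^{-1/2}$. The Euclidean product $s\cdot\bar f$ is antiholomorphic and vanishes at $0$, so its Gaussian integral over $B'$ is zero. Thus the contribution of $B'$ is at most
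$$Ca^m\int_{B'}|H-I|\,|t|\,e^{-a|t|^2/2}d\lambda=O(a^{-3/2}).$$
Therefore $\|g\|^2=\mathbb E\|s\|_t^2+O(a^{-3})$. Comparing (5.4) and (5.5) as $a\to\infty$ gives $R_0(u)\ge Q(u(0))$. This proves the claim and Theorem 3. ∎

## 6. Recovering the statements of [CGP1]

Here $m=1$ and $h$ has analytic singularities. Two details of (A) and (B) are not explicit in our theorems, but both follow from them.

**Poincaré integrability in (A).** As in [CGP1], pass to a log resolution, so that $\varphi=\sum a_i\log|z_i|^2$ plus a smooth function, and apply Theorem 1 there. Write
$$\mathbf u=\Big(\prod z_i^{\lfloor a_i\rfloor}\Big)\,\iota_\eta(dz_1\wedge\dots\wedge dz_N)$$
with $\eta$ a holomorphic vector field. By (1.1), $\sum(a_i-\lfloor a_i\rfloor)\eta^i/z_i$ is smooth. So $z_i$ divides $\eta^i$ whenever $a_i\notin\mathbb Z$. Since $|z|^{-2}(\log|z|)^{-2}$ is integrable near $0$, the form $\mathbf u$ is locally $L^2$ for a Poincaré type metric as well.

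**Every fibre off a discrete set in (B).** Assume the hypotheses of (B), and let $\Omega$ be the set where $h$ is smooth. For $t_0$ off a discrete set, we have $t_0\in Y^0$, the matrix $H$ is smooth near $t_0$ [CGP1], and $h^0(X_t,T_X\otimes K_{X_t}\otimes L)$ is constant near $t_0$.

By Theorem 3, there are $t_\nu\to t_0$ and lifts $\xi_\nu$ of $u(t_\nu)$ with $\mathcal E_{t_\nu}(\xi_\nu)\le R_{t_0}(u)+o(1)$. For a smooth metric on $L$, the elliptic estimate for $\bar\partial$ is uniform in $t$. So $\xi_\nu=\xi'_\nu+\zeta_\nu$, with $\xi'_\nu$ bounded in $W^{1,2}$ and $\zeta_\nu$ holomorphic.

The form $\Theta+i\,dt\wedge d\bar t$ is positive definite near some point of $X_{t_0}\cap\Omega$, so $\zeta_\nu$ is bounded in $L^2$ there. It is then bounded everywhere. Otherwise a normalized subsequence would converge to a nonzero holomorphic section vanishing on an open set.

Hence, in a smooth trivialization of $p$, a subsequence of $\xi_\nu$ converges a.e. to some $\xi$ with $dp(\xi)=u(t_0)$. Fatou's lemma gives
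$$R_{t_0}(u)\ge\int_{X_{t_0}\cap\Omega}\Theta(\xi,\xi)\ge i^{n^2}\int_{X_{t_0}}c\,u\wedge\bar u\,e^{-\varphi}.$$

## References

* [ABC] G. Alberti, S. Bianchini, G. Crippa, *On the $L^p$-differentiability of certain classes of functions*, Rev. Mat. Iberoam. 30 (2014).
* [B1] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009).
* [B2] B. Berndtsson, *Strict and non strict positivity of direct image bundles*, Math. Z. 269 (2011).
* [B3] B. Berndtsson, *A Brunn–Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry*, Invent. Math. 200 (2015).
* [C] J. Cao, *Ohsawa–Takegoshi extension theorem for compact Kähler manifolds and applications*, in Complex and Symplectic Geometry, Springer, 2017.
* [CGP1] J. Cao, H. Guenancia, M. Păun, *Curvature formula for direct images of twisted relative canonical bundles endowed with a singular metric*, arXiv:2102.02744.
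* [CGP2] J. Cao, H. Guenancia, M. Păun, *Variation of singular Kähler–Einstein metrics: Kodaira dimension zero*, arXiv:1908.08087.
* [D] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.
* [De] P. Deligne, *Décompositions dans la catégorie dérivée*, Proc. Sympos. Pure Math. 55, Part 1 (1994).
* [DNWZ] F. Deng, J. Ning, Z. Wang, X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\bar\partial$*, Math. Ann. 385 (2023).
* [DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. 12 (2001).
* [GR] H. Grauert, R. Remmert, *Theory of Stein Spaces*, Springer, 1979.
* [GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS, 2017.
* [HPS] C. Hacon, M. Popa, C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. 712 (2018).
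* [IMW] T. Inayama, S. Matsumura, Y. Watanabe, *Singular Nakano positivity of direct image sheaves of adjoint bundles*, arXiv:2407.11412.
* [LSWZ] Y. Li, H. Sun, Z. Wang, X. Zhou, *A solution to Berndtsson's problem and uniqueness of twisted KE currents*, arXiv:2609.18141.
* [M] S. Matsumura, *Injectivity theorems with multiplier ideal sheaves for higher direct images under Kähler morphisms*, arXiv:1607.05554.
* [PT] M. Păun, S. Takayama, *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. 27 (2018).
* [R] H. Raufi, *Singular hermitian metrics on holomorphic vector bundles*, Ark. Mat. 53 (2015).
* [T] K. Takegoshi, *Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms*, Math. Ann. 303 (1995).
* [Wg] J. Wang, *On the Iitaka conjecture $C_{n,m}$ for Kähler fibre spaces*, Ann. Fac. Sci. Toulouse Math. 30 (2021).
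* [Wt] Y. Watanabe, *Positivity of higher direct images for pseudo-effective line bundles*, arXiv:2611.40494.
* [Wu] X. Wu, *On the hard Lefschetz theorem for pseudoeffective line bundles*, arXiv:1911.13253.
* [Z] Y. Zou, *Nakano positivity of direct image sheaves of adjoint line bundles with mild singularities*, arXiv:2108.13715.
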